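\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\til}{\mathsf{til}}
\newcommand{\mix}{\mathsf{mix}}

\title[Membership in the variety of relational lattices]{Membership in the
variety of relational lattices\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tables of a database form a lattice under natural join and inner union.
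It is known that embeddability into these relational lattices is undecidable
and that their equational theory is decidable. The main aim of their study has
been to axiomatize this equational theory.

We prove that no algorithm separates the finite lattices that embed into a
relational lattice from those that violate an equation of relational lattices.
Membership of a finite lattice in the variety of relational lattices is
therefore undecidable. Moreover, no finite set of valid equations,
quasiequations or universal sentences proves all the valid equations, even if
it may use the header constant and the complement of a table.

We also prove that the lattices embeddable into relational lattices do not form
a variety, and that the equational theory is $\Pi_2^p$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The natural join of two tables glues together the rows that agree on the common
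columns. Their inner union projects both tables onto the common columns and
collects the resulting rows. Under these two operations tables form a lattice,
called a \emph{relational lattice}. Tropashko and Spight \cite{Tro05,ST06}
suggested basing the transformation of queries on the laws of these lattices.
This calls for a system of axioms from which all the valid equations follow.

Litak, Mikul\'as and Hidders \cite{LMH} proposed such axioms, both equations and
quasiequations, and proved that the quasiequational theory is undecidable in the
presence of a header constant. Santocanale found further equations
\cite{San16}. He then proved that it is undecidable whether a finite lattice
embeds into a relational lattice \cite{San17}, and deduced that the
quasiequational theory in the pure lattice signature is undecidable and not
finitely based. Later he showed that the equational theory is decidable, through
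a triply exponential bound on countermodels \cite{San18}.

These results leave the axiomatization problem open, because a system that
proves all the valid equations need not prove all the valid quasiequations.
Regular languages show that the distinction matters. Their equations have no
finite equational base \cite{Redko}, yet they all follow from finitely many
valid quasiequations \cite{Kozen}.

We show that relational lattices have no such system. Our main result is that
\emph{the finite lattices that embed into a relational lattice are recursively
inseparable from the finite lattices that violate an equation of relational
lattices}. This contains the theorem of \cite{San17}. It implies that
\emph{membership of a finite lattice in the variety generated by the relational
lattices is undecidable}. Je\v{z}ek \cite{Jezek} constructed a variety with
decidable equational theory and undecidable membership of finite algebras; here
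the same phenomenon occurs in a variety that arises in practice. The main result
also implies that \emph{no finite set of universal sentences valid in relational
lattices proves all their equations}. Its proof shows that this remains true
when the header constant and the complement considered in \cite{Tro09} are added.

Two further theorems complete the picture. First, \emph{the lattices embeddable
into relational lattices do not form a variety}, which answers a question of
\cite{LMH}. Second, \emph{the equational theory is $\Pi_2^p$-complete}.

Santocanale associates a lattice to each frame, and shows that it embeds into a
relational lattice exactly when the frame is covered by a product frame. We find
the corresponding condition for membership in the variety. It is the existence
of a \emph{weak cover}, in which a point of the product may be labelled by
several points of the frame, subject to the condition known as arc consistency
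in constraint satisfaction \cite{FV}. Arc consistency cannot argue by cases, but
it can follow a deterministic computation. We exploit this with frames adapted
from the tiling algebras of Hirsch and Hodkinson \cite{HH}.

\smallskip

Sections~\ref{sec:frames} and~\ref{sec:rel} fix the notation and list the facts
that we take from \cite{San17}. Section~\ref{sec:overview} states the results and
derives the main ones from two technical theorems. The first of these is proved
in Section~\ref{sec:weak}, the second in Sections~\ref{sec:tiles}
and~\ref{sec:comp}. Sections~\ref{sec:parity} and~\ref{sec:complexity} contain
the proofs of the two further theorems.

\section{Frames and lattices}\label{sec:frames}

\noindent\textbf{Frames.}
Let $A$ be a finite set of attributes. In this paper an \emph{$A$-frame} is a
nonempty set $F$ with an equivalence relation $R_a$ for each $a\in A$. It is
\emph{connected} if these relations together generate the total relation, and
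\emph{full} if none of them is the identity. A \emph{p-morphism} is a map between
$A$-frames that sends each $R_a$-class onto an $R_a$-class.

For tuples $u,u'$ put $\delta(u,u')=\{a\mid u_a\neq u'_a\}$. A \emph{product
frame} is a set $U=\prod_{a\in A}D_a$, with $uR_au'$ if and only if
$\delta(u,u')\subseteq\{a\}$. Its $R_a$-classes are called \emph{$a$-lines}. A
\emph{cover} of $F$ is a surjective p-morphism from a product frame to $F$. We
write $3$ for $\{0,1,2\}$.

\medskip
\noindent\textbf{Lattices.}
For $\alpha\subseteq A$, a subset of $F$ is \emph{$\alpha$-closed} if it is a union
of $R_a$-classes for each $a\in\alpha$. The lattice $\LL(F)$ consists of the pairs
$k=(\alpha,T)$ with $T$ $\alpha$-closed, ordered componentwise. We call
$|k|:=\alpha$ the \emph{radius} of $k$. The elements of $T$ are its \emph{rows}, and
we write $u\in k$ for $u\in T$.

Meets are componentwise intersections. The join of $(\alpha,T)$ and $(\beta,T')$
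has radius $\alpha\cup\beta$, and its rows form the $(\alpha\cup\beta)$-closure of
$T\cup T'$. Thus $k\mapsto|k|$ is a lattice homomorphism. The lattice is
atomistic, with atoms $(\{a\},\emptyset)$ and $(\emptyset,\{x\})$, which we denote
by $a$ and $x$. Notice that $x\leq a\vee y$ if and only if $xR_ay$.

\section{The relational lattices $\R(D,A)$}\label{sec:rel}

Let $D$ and $A$ be arbitrary sets. Following \cite{LMH}, we describe $\R(D,A)$ as
the lattice of pairs $(\alpha,T)$, where $\alpha\subseteq A$ and $T\subseteq D^A$ is
closed under arbitrary changes of the coordinates in $\alpha$. Such a pair
represents a table with columns $A\setminus\alpha$. The meet, which is the natural
join, is componentwise intersection. The join, which is the inner union, has
radius $|k|\cup|k'|$ and satisfies
\begin{equation}\label{eq:join}
u\in k\vee k' \iff
\exists u'\,\bigl(\,\delta(u,u')\subseteq|k|\cup|k'|
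\text{ and }(u'\in k\text{ or }u'\in k')\,\bigr).
\end{equation}
For finite $A$ we have $\R(D,A)=\LL(D^A)$, and \eqref{eq:join} holds in $\LL(U)$
for every product frame $U$.

Let $\Q$ be the class of lattices that embed into a relational lattice, and let
$\V$ be the variety that it generates. The following facts are proved in
\cite{San17}; the last one is derived there from \cite{LMH}.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item If $\psi:U\to F$ is a cover, then $(\alpha,T)\mapsto(\alpha,\psi^{-1}T)$
embeds $\LL(F)$ into $\LL(U)$, and $\LL(U)\in\Q$.
\item If $F$ is finite, connected and full, then $\LL(F)$ is subdirectly
irreducible. If moreover $\LL(F)\in\Q$, then $F$ has a cover.
\item The class $\Q$ is closed under ultraproducts.
\end{enumerate}
\end{proposition}

\section{Overview and statement of the results}\label{sec:overview}

\begin{definition}
A \emph{weak cover} of an $A$-frame $F$ consists of a product frame $U$, a
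nonempty subset $S(u)\subseteq F$ for each $u\in U$, and a nonempty set
$G\subseteq U$ on which $S$ takes singleton values $S(g)=\{\gamma(g)\}$. We require:
\begin{enumerate}
\item[(W1)] if $uR_au'$, then $S(u)$ and $S(u')$ meet the same $R_a$-classes;
\item[(W2)] if $g\in G$ and $\gamma(g)R_ay$, then $\gamma(g')=y$ for some $g'\in G$
with $gR_ag'$.
\end{enumerate}
\end{definition}

If $F$ is connected, then $\gamma$ is surjective by (W2), and the covers of $F$ are
its weak covers with $G=U$. Our two technical theorems are the following.

\begin{theorem}\label{thm:weak}
Let $F$ be a finite, connected and full frame. Then $\LL(F)\in\V$ if and only if
$F$ has a weak cover.
\end{theorem}

\begin{theorem}\label{thm:frames}
From a Turing machine $M$ one can compute a finite list of finite, connected and
full $3$-frames with the following properties.
\begin{enumerate}
\item If $M$ does not halt on the empty tape, then some frame of the list has a
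cover by $\N^3$.
\item If $M$ halts on the empty tape, then no frame of the list has a weak cover.
\end{enumerate}
\end{theorem}

The main result follows from them.

\begin{theorem}\label{thm:main}
Let $\mathcal K\subseteq\V$ be a class of lattices that contains every finite
lattice embeddable into $\R(\N,3)$. It is undecidable whether a finite
subdirectly irreducible atomistic lattice belongs to $\mathcal K$. In particular,
it is undecidable whether such a lattice satisfies all the equations of
relational lattices.
\end{theorem}

\begin{proof}
Given $M$, compute the lattices $\LL(F)$ for $F$ in the list of
Theorem~\ref{thm:frames}. They are finite, subdirectly irreducible and atomistic.
If $M$ does not halt, one of them embeds into $\R(\N,3)$ by
Proposition~\ref{prop:known}(1), so it belongs to $\mathcal K$. If $M$ halts, none
of them belongs to $\V$, by Theorem~\ref{thm:weak}. A decision procedure for
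$\mathcal K$ would thus solve the halting problem.
\end{proof}

Let $\LL^+(F)$ be the expansion of $\LL(F)$ by the header constant
$H=(A,\emptyset)$, the constant $(\emptyset,F)$, and the complement
$\neg(\alpha,T)=(\alpha,F\setminus T)$. Put $\R^+(\N,3)=\LL^+(\N^3)$.

\begin{theorem}\label{thm:axioms}
Let $\Phi$ be a set of universal sentences in this expanded signature. Suppose
that $\Phi$ holds in $\R^+(\N,3)$ and entails every lattice equation valid in all
relational lattices. Then it is undecidable whether a finite algebra satisfies
$\Phi$. In particular, $\Phi$ is infinite.
\end{theorem}

\begin{proof}
The embedding of Proposition~\ref{prop:known}(1) preserves the added operations.
So $\LL^+(F)\models\Phi$ if $F$ has a cover by $\N^3$. If $F$ is finite, connected
and full and has no weak cover, then $\LL(F)\notin\V$, so
$\LL^+(F)\not\models\Phi$. Now apply Theorem~\ref{thm:frames}.
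\end{proof}

The same proof allows any finite list of further operations that are computable
on the finite lattices $\LL(F)$ and are preserved by these embeddings. The theorem
does not cover axioms that hold only in finite relational lattices.

We end this section by stating the two remaining results.

\begin{theorem}\label{thm:notvariety}
Some sublattice of a relational lattice with four attributes has a finite
subdirectly irreducible homomorphic image outside $\Q$. Hence the quasivariety
generated by the relational lattices is not a variety. The same holds in the
signature with the constant $H$.
\end{theorem}

\begin{theorem}\label{thm:complexity}
The equational theory of relational lattices is $\Pi_2^p$-complete.
\end{theorem}

\section{Weak covers and lattice quotients}\label{sec:weak}

We prove Theorem~\ref{thm:weak}. Throughout the section $F$ is a finite,
connected and full $A$-frame, and $L=\LL(F)$.

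\subsection*{From a weak cover to a quotient}
We describe a homomorphism by the endpoints of its fibres, as in the theory of
bounded homomorphisms \cite[Chapter~II]{FJN}.

\begin{proposition}\label{prop:sandwich}
If $F$ has a weak cover based on $U$, then $L$ is the image of a sublattice of
$\LL(U)$ containing $H$, under a homomorphism that preserves $H$. In particular,
$L\in\V$.
\end{proposition}

\begin{proof}
Define $\lo,\hi:L\to\LL(U)$ by
\[
\lo(\alpha,T)=\bigl(\alpha,\ \text{the $\alpha$-closure of }\gamma^{-1}T\bigr),
\qquad
\hi(\alpha,T)=\bigl(\alpha,\ \{u\mid S(u)\subseteq T\}\bigr).
\]
The second set is $\alpha$-closed by (W1), and it contains $\gamma^{-1}T$. Hence
$\lo\leq\hi$. Both maps are monotone, and $\hi$ preserves meets.

The map $\lo$ preserves joins. Indeed, let $g\in G$ with $\gamma(g)\in l\vee l'$.
A path of $R_a$-steps, with $a\in|l|\cup|l'|$, leads from $\gamma(g)$ to a row of
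$l$ or of $l'$. By (W2) it lifts to a path in $G$ starting at $g$, so
$g\in\lo(l)\vee\lo(l')$.

Since $\gamma$ is surjective, $\lo(l)\leq\hi(l')$ implies $l\leq l'$. The intervals
$[\lo(l),\hi(l)]$ are therefore pairwise disjoint. If $k$ and $k'$ lie in the
intervals of $l$ and $l'$, then
\[
\lo(l\vee l')=\lo(l)\vee\lo(l')\leq k\vee k'\leq\hi(l\vee l'),
\]
and dually for meets. So the union of the intervals is a sublattice, and sending
the interval of $l$ to $l$ is a homomorphism onto $L$. Finally, $\lo(H)=H$.
\end{proof}

\subsection*{From a quotient to a weak cover}
Suppose that $L\in\V$. By J\'onsson's lemma \cite{Jonsson}, a subdirectly
irreducible member of $\V$ is a homomorphic image of a sublattice of an
ultraproduct of relational lattices. By Proposition~\ref{prop:known}(2,3) there is
therefore a surjective homomorphism $h:K\to L$, where $K$ is a sublattice of a
relational lattice. We can take $K$ finitely generated, and hence countable.

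We normalize this representation in two steps. The radii of the elements of $K$
generate a finite Boolean algebra of sets of attributes. Regarding each of its
atoms as a single attribute, we view $K$ as a sublattice of $\LL(U_0)$, where
$U_0$ is a product frame over a \emph{finite} set $B$.

Next, equip $U_0$ with a predicate for the rows of each $k\in K$ and with the
relations of agreement at each $b\in B$. Take its ultrapower by a nonprincipal
ultrafilter on $\N$. This is again a product frame over $B$. As $B$ is finite,
\eqref{eq:join} is first order, so $K$ embeds into the lattice of the ultrapower
with the same radii. We may thus assume that this structure on $U_0$ is
$\aleph_1$-saturated.

Each fibre $h^{-1}(l)$ is a sublattice of $K$ in which finitely many radii occur.
Choose $k_l\in h^{-1}(l)$ with least radius. Choose also $k^*\in h^{-1}(\bot)$ with
greatest radius, and put
\[
B_*=|k^*|,\qquad B_a=|k_a|\setminus B_*\quad(a\in A).
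\]

\begin{lemma}\label{lem:radii}
The sets $B_a$ are pairwise disjoint, and $|k_x|\subseteq B_*$ for all $x\in F$.
\end{lemma}

\begin{proof}
If $l,l'$ are distinct atoms, then $h(k_l\wedge k_{l'})=\bot$, so
$|k_l|\cap|k_{l'}|\subseteq B_*$. This gives the first claim. Given $x$, there are
$a$ and $y\neq x$ with $xR_ay$, since $F$ is connected and full. Then $h$ sends
$k_x\wedge(k_a\vee k_y)$ to $x$. By minimality,
$|k_x|\subseteq|k_x|\cap(|k_a|\cup|k_y|)\subseteq B_*$.
\end{proof}

For $u\in U_0$ define
\[
\mu(u)=\bigwedge\{h(k)\mid k\in K,\ u\in k\}\in L .
\]
If $u$ lies in some element of $K$, this meet is attained; otherwise it is $\top$.
For $\alpha\subseteq A$ we have
\begin{equation}\label{eq:mu}
\delta(u,u')\subseteq B_*\cup\bigcup_{a\in\alpha}B_a
\quad\Longrightarrow\quad
\mu(u')\leq\mu(u)\vee\bigvee\alpha ,
\end{equation}
because $u\in k$ then implies $u'\in k\vee k^*\vee\bigvee_{a\in\alpha}k_a$.

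Say that $u$ \emph{represents} $x\in F$ if $u$ lies in every element of $h^{-1}(x)$
and in no element of $h^{-1}(\bot)$. In that case $\mu(u)=x$. Also, $u\in k$
whenever $h(k)\geq x$, since $h(k\wedge k_x)=x$.

\begin{lemma}\label{lem:represent}
Every $x\in F$ is represented. If $u$ represents $x$ and $xR_ay$, then $y$ is
represented by some $u'$ with $\delta(u,u')\subseteq B_*\cup B_a$.
\end{lemma}

\begin{proof}
Let $h(k)=x$ and $h(k')=\bot$. Applying $h$ shows that
$k\wedge k_x\not\leq k'\vee k^*$. By Lemma~\ref{lem:radii}, the radius of the left
side is contained in that of the right side. So some row lies in $k$ and not in
$k'$. The fibres are sublattices, so saturation gives a representative of $x$.

Now let $u$ represent $x$, let $xR_ay$, and let $h(k)=y$. As $x\leq a\vee y$, we have
$u\in k_a\vee(k\wedge k_y)$. By \eqref{eq:join} and Lemma~\ref{lem:radii}, there is
$u'$ with $\delta(u,u')\subseteq B_*\cup B_a$ that lies in $k_a$ or in $k$. By
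\eqref{eq:mu} we have $x\leq\mu(u')\vee a$, so
\[
\mu(u')\not\leq a .
\]
Hence $u'\notin k_a$, and $u'\in k$. By saturation, a single $u'$ with
$\delta(u,u')\subseteq B_*\cup B_a$ lies in all the elements of $h^{-1}(y)$. The
displayed relation holds for it as well, so it lies in no element of
$h^{-1}(\bot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
In view of Proposition~\ref{prop:sandwich}, it remains to construct a weak cover
from $h$. Fix a representative $u_0$ of some point of $F$. Let $G_0$ be the set of
all representatives that agree with $u_0$ outside $B_*\cup\bigcup_aB_a$. Put
\[
D_a=\{g{\restriction}B_a\mid g\in G_0\},\qquad U=\prod_{a\in A}D_a .
\]
For $d\in U$, let $u_d\in U_0$ agree with $d_a$ on each $B_a$ and with $u_0$
elsewhere.

For each $a$, some $g\in G_0$ agrees with $u_d$ on $B_a$. Then \eqref{eq:mu} gives
$\mu(u_d)\leq\mu(g)\vee\bigvee(A\setminus\{a\})$, so $a\notin|\mu(u_d)|$. We can
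therefore write $\mu(u_d)=(\emptyset,S(d))$. The set $S(d)$ is nonempty, because
$\mu(u_0)\leq\mu(u_d)\vee\bigvee A$. Condition (W1) is \eqref{eq:mu} with
$\alpha=\{a\}$.

Let $G$ be the set of tuples $d=(g{\restriction}B_a)_{a\in A}$ with $g\in G_0$. For
such a tuple, \eqref{eq:mu} with $\alpha=\emptyset$ gives $\mu(u_d)=\mu(g)$. So
$S(d)$ consists of the single point represented by $g$. Condition (W2) now follows
from Lemma~\ref{lem:represent}.
\end{proof}

\section{The frame of a set of tiles}\label{sec:tiles}

A \emph{tile} is a square with four coloured sides. A \emph{tiling} by a set $\tau$
of tiles is a map $\theta:\Z^2\to\tau$ in which adjacent sides have the same
colour. In this section $\tau$ is a finite set of tiles that contains a
distinguished \emph{blank} tile, whose four sides have the same colour. Thus the
constant blank map is a tiling.

The construction below is a variant of the one of Hirsch and Hodkinson \cite{HH},
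and Lemma~\ref{lem:extension} is a version of their winning strategy. The passage
to a frame of triples follows \cite{HHK}. We give complete proofs.

\begin{definition}
A \emph{$\tau$-graph} is a set of nodes of three sorts $X$, $Y$ and $Z$, with the
following data.
\begin{itemize}
\item Two distinct nodes that are both in $X$, or both in $Y$, may be joined by
one \emph{arrow} $p\to p'$.
\item Nodes $x\in X$ and $y\in Y$ may be joined by a tile $t(x,y)\in\tau$.
\item Each $z\in Z$, called a \emph{context}, either has a given node of $X\cup Y$
as a \emph{member} or gives it one of the labels $\arr$, $\til$, $\mix$.
\end{itemize}
Arrows and tiles are called \emph{links}. The data obey four rules.
\begin{enumerate}
\item[(G1)] If $x\in X$ and $y\in Y$ are members of the same context, then $t(x,y)$
is defined.
\item[(G2)] If $x\to x'$, then the east side of $t(x,y)$ matches the west side of
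$t(x',y)$, when both are defined. If $y\to y'$, then the north side of $t(x,y)$
matches the south side of $t(x,y')$, when both are defined.
\item[(G3)] If $z$ labels $p$ by $\arr$, then every tile joining $p$ to a member of
$z$ is blank.
\item[(G4)] If $z$ labels $p$ by $\til$, then no arrow joins $p$ to a member of $z$.
\end{enumerate}
\end{definition}

The \emph{type} of a tuple of nodes records their sorts, the equalities among
them, and the data on them. Let $F(\tau)$ be the set of types of triples
$(p_0,p_1,p_2)$ in $\tau$-graphs. Two types are $R_i$-related if they agree on the
pair obtained by omitting $p_i$. The rules are inherited by subsets, so $F(\tau)$
is a finite $3$-frame, computable from $\tau$.

This frame is clearly full. It is also connected. Indeed, changing one coordinate
at a time leads from $(p_0,p_1,p_2)$ to each $(p_i,p_i,p_i)$, and any two sorts
occur together in some $\tau$-graph.

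\begin{proposition}\label{prop:cover}
If every tile of $\tau$ occurs in some tiling by $\tau$, then $F(\tau)$ has a cover
by $\N^3$.
\end{proposition}

We assume the hypothesis of the proposition for the rest of the section. By
translation, any tile can be placed at any position of some tiling.

The \emph{components} of a context are the connected components of the graph of
arrows between its members. Each lies in $X$ or in $Y$. Call a finite
$\tau$-graph \emph{tame} if the following conditions hold.
\begin{enumerate}
\item[(T1)] Two distinct contexts have at most one common member in $X$, and at
most one in $Y$.
\item[(T2)] For each context there is a function $\hgt$ from its members to $\Z$
that increases by one along the arrows between them. Moreover, for any components
$C\subseteq X$ and $C'\subseteq Y$ there is a tiling $\theta$ with
$t(x,y)=\theta(\hgt x,\hgt y)$ for all $x\in C$ and $y\in C'$.
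\item[(T3)] A node labelled $\mix$ by $z$ has at most one link to each component
of $z$.
\end{enumerate}

\begin{lemma}\label{lem:extension}
Let $p,q$ be nodes of a tame $\tau$-graph, possibly equal, and let
$\pi\in F(\tau)$ extend the type of $(p,q)$. Then in some tame extension there is
a node $r$ such that $(p,q,r)$ has type $\pi$.
\end{lemma}

\begin{proof}
We may suppose that no existing node will do. Add a new node $r$, related to $p$
and $q$ as $\pi$ prescribes. No other membership is added. Once the links of $r$
are fixed, each missing label of a node by a context is chosen by default:
\begin{itemize}
\item $\til$, if the node has no arrow to a member of the context;
\item $\arr$, if it has an arrow but no tile to a member;
\item $\mix$, if it has both.
\end{itemize}
Default labels obey (G3) and (G4). By symmetry we may assume that $r\notin Y$.

\smallskip
\emph{Case 1: $r$ is a context.} Its members are among $p$ and $q$. The rules hold
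because $\pi\in F(\tau)$. If $r$ has two members of the same sort, then they had no
common context before, since that context would have realized $\pi$. So (T1)
holds. Condition (T2) requires at most one tile to be extended to a tiling. A
node labelled $\mix$ by default has one arrow and one tile to the members, and
these go to different components. If instead the label is prescribed, then $r$
has at most one member. So (T3) holds.

\smallskip
\emph{Case 2: $r\in X$ is a member of no context.} Give $r$ only the prescribed
links. An instance of (G2) involves three pairwise linked nodes, so a new instance
involves exactly $p,q,r$, and holds in $\pi$. If $r$ is labelled $\mix$ by default,
it has one arrow and one tile. If a label is prescribed, then $r$ has at most one
link, and (G3) and (G4) hold in $\pi$. Thus the rules and tameness are preserved.

\smallskip
\emph{Case 3: $r\in X$ is a member of two contexts $p\neq q$.} They had no common
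member in $X$, since it would have realized $\pi$. So (T1) is preserved. Join $r$
by a blank tile to every member in $Y$ of $p$ or of $q$, and add no other link.
All new tiles are blank and there is no new arrow, so the rules hold and every
default label of $r$ is $\til$. In both contexts $r$ is a component by itself.
This gives (T3), and also (T2) by means of the blank tiling.

\smallskip
\emph{Case 4: $r\in X$ is a member of exactly one context, say $p=z$.} The links
of $r$ will be the prescribed link to $q$, if any, and a tile to each member of
$z$ in $Y$.

If $q$ is a member of $z$ joined to $r$ by an arrow, put $r$ in the component of
$q$, at the height dictated by the arrow. Read the tiles of $r$ from the tilings
given by (T2).

Otherwise $r$ is a new component, of height $0$. For each component
$C'\subseteq Y$ of $z$ we choose a tiling $\theta$ and put
$t(r,y)=\theta(0,\hgt y)$ for $y\in C'$. We take the blank tiling, with two
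exceptions.
\begin{itemize}
\item If $q\in C'$, then $\pi$ prescribes $t(r,q)$, by (G1). Choose $\theta$ with
this tile at $(0,\hgt q)$.
\item Suppose that $z$ labels $q$ by $\mix$, and that $q$ is linked both to $r$ and
to some $y\in C'$. This $y$ is unique by (T3). If $q\in Y$, choose $\theta$ with
$t(r,q)$ at $(0,\hgt y\pm1)$, the sign being $+$ when $y\to q$. If $q\in X$, choose
$\theta$ with $t(q,y)$ at $(\pm1,\hgt y)$, the sign being $+$ when $r\to q$.
\end{itemize}
In either situation (G1), (T1) and (T2) hold.

Consider a new instance of (G2). If its three nodes are members of $z$, it holds
by (T2). Otherwise it involves $r$, the non-member $q$, and a member $y\in Y$. One
of the links from $q$ to $r$ and $y$ is an arrow and the other is a tile. By (G4),
for the old graph or for $\pi$, the label of $q$ is not $\til$. If it is $\arr$,
then the tile at $q$ is blank by (G3), and so is $t(r,y)$. If it is $\mix$, then the
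two tiles match by the choice of $\theta$.

The only non-member of $z$ that can be linked to $r$ is $q$, and in that case $r$ is
a new component. So (G3), (G4) and (T3) still hold for $z$.

Finally, let $z'\neq z$ be a context. By (T1), at most one member of $z$ in $Y$ is a
member of $z'$. If $z'=q$, then $r$ has no arrow, and has at most one tile to a
member of $z'$, which is blank. So any prescribed label is admissible. If
$z'\neq q$ labels $r$ by $\mix$, then $r$ has an arrow, which goes to $q$. Its only
other link to a member of $z'$ is then a single tile. So (T3) holds for $z'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Start from a single context and apply Lemma~\ref{lem:extension} repeatedly, so
that every triple $(p,q,\pi)$ is eventually treated. Let $N$ be the union of the
resulting chain. Since $F(\tau)$ is closed under permuting coordinates, the map
$N^3\to F(\tau)$ that sends a triple to its type is a p-morphism. It is surjective
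because $F(\tau)$ is connected. Compose it with the p-morphism $\N^3\to N^3$
induced by a surjection $\N\to N$.
\end{proof}

\section{From weak covers to computations}\label{sec:comp}

A weak cover of $F(\tau)$ need not yield a tiling. It does yield the following
approximation of one.

\begin{lemma}\label{lem:grid}
Suppose that $F(\tau)$ has a weak cover, and let $t_0\in\tau$. There are nonempty
sets $\tau_{ij}\subseteq\tau$, for $i,j\in\N$, with $\tau_{00}=\{t_0\}$ and such that:
\begin{enumerate}
\item the west side of each tile of $\tau_{i+1,j}$ matches the east side of some
tile of $\tau_{ij}$;
\item the south side of each tile of $\tau_{i,j+1}$ matches the north side of some
tile of $\tau_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=D_0\times D_1\times D_2$ carry the weak cover, with the $D_i$ disjoint. Take
$d\in D_i$ and $d'\in D_j$, where $i\neq j$, and any $u\in U$ with these two
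coordinates. Let $c(d,d')$ be the set of types of the pair $(p_i,p_j)$ that occur
in $S(u)$. By (W1), this nonempty set does not depend on the third coordinate
of $u$.

Choose $(z,x_0,y_0)\in G$ whose image under $\gamma$ is the type of a context and
two of its members, in $X$ and in $Y$, joined by $t_0$. Suppose inductively that
$z$ and $x_i\in D_1$ are coordinates of a point of $G$, and that $c(z,x_i)$ is the
type of a context and a member in $X$. Consider the $\tau$-graph made of a context
$\zeta$ with two members $p\to p'$ in $X$. Three applications of (W2) give the
following points of $G$, each differing from the previous one in one coordinate:
\[
\begin{array}{ll}
(z,\,x_i,\,\hat x_i) & \text{with the type of }(\zeta,p,p),\\
(z,\,x_{i+1},\,\hat x_i) & \text{with the type of }(\zeta,p',p),\\
(\check x_i,\,x_{i+1},\,\hat x_i) & \text{with the type of }(p,p',p).
\end{array}
\]
The second point continues the induction. The third shows that
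$c(\check x_i,x_{i+1})$ consists only of the type of $(p,p')$.

Both $c(x_i,\hat x_i)$ and $c(\check x_i,\hat x_i)$ consist only of the type of
$(p,p)$. Looking at $S(\check x_i,x_i,\hat x_i)$, we see that the same is true of
$c(\check x_i,x_i)$. Looking then at $S(\check x_i,x_i,y)$, we obtain
\begin{equation}\label{eq:copy}
c(\check x_i,y)=c(x_i,y)\qquad\text{for every }y\in D_2 .
\end{equation}
Exchanging the roles of $D_1$ and $D_2$, and of $X$ and $Y$, we construct
$y_j\in D_2$ and $\check y_j\in D_0$ in the same way.

Every type in $S(z,x_i,y_j)$ describes a context with a member in $X$ and a member
in $Y$. By (G1), $c(x_i,y_j)$ can be identified with a nonempty set $\tau_{ij}$ of
tiles, and $\tau_{00}=\{t_0\}$.

A tile of $\tau_{i+1,j}$ occurs in some type in $S(\check x_i,x_{i+1},y_j)$. In this
type $p_0\to p_1$, and the given tile is $t(p_1,p_2)$. By \eqref{eq:copy}, the pair
$(p_0,p_2)$ carries a tile of $\tau_{ij}$. The two tiles match by (G2). This proves
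(1), and (2) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
We use a standard presentation of the computation of $M$. Regard $M$ as a
cellular automaton with local rule $g:\Gamma^3\to\Gamma$ and quiescent symbol
$\square$. The initial configuration has one non-quiescent cell, with symbol
$\sigma$. We arrange that $M$ halts if and only if a certain symbol
$\dagger\neq\sigma$ appears.

Let $\Sigma=\Gamma\cup\Gamma^2$, with $(\square,\square)$ identified with $\square$.
Choose $f:\Sigma^2\to\Sigma$ such that, for $a,b,c\in\Gamma$,
\[
f(a,b)=(a,b),\qquad f\bigl((a,b),(b,c)\bigr)=g(a,b,c).
\]
Put $W(0,0)=\sigma$ and $W(i,j)=\square$ outside $\N^2$. At the other points put
\[
W(i,j)=f\bigl(W(i-1,j),\,W(i,j-1)\bigr).
\]
The antidiagonal $i+j=2n$ is the configuration at time $n$. So $M$ halts if and
only if $\dagger$ occurs in $W$.

As colours take the elements $a\in\Sigma$, primed copies $a'$ of them, and a new
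colour $*$. Write a tile as $(\text{west},\text{south};\text{east},\text{north})$. Let
$\tau_M$ consist of the blank tile $(*,*;*,*)$, the \emph{seed}
$(*,*;\sigma',\sigma')$, and the following tiles, for all $a,b\in\Sigma$ such that
$c\neq\dagger$:
\[
\begin{array}{ll}
(a',*;\,c',c) & \text{where }c=f(a,\square),\\
(*,b';\,c,c') & \text{where }c=f(\square,b),\\
(a,b;\,c,c) & \text{where }c=f(a,b).
\end{array}
\]
Our list consists of the frames $F(\tau)$, where $\tau$ ranges over the subsets of
$\tau_M$ that contain the blank tile and the seed.

Suppose that $M$ does not halt. Put the seed at the origin and blank tiles outside
$\N^2$. Fill the rest of the horizontal axis, of the vertical axis, and of the
quadrant with tiles of the first, second and third kind respectively, so that
$c=W(i,j)$ at $(i,j)$. This is a tiling. Let $\tau$ be the set of tiles that it uses.
Then $F(\tau)$ is in the list, and it has a cover by $\N^3$ by
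Proposition~\ref{prop:cover}.

Now suppose that some $F(\tau)$ in the list has a weak cover. Apply
Lemma~\ref{lem:grid} with the seed as $t_0$. A tile of $\tau_M$ with a primed west
or south side is determined by that side. A tile whose west and south colours
lie in $\Sigma$ is determined by these two colours. By induction on $i+j$, each
$\tau_{ij}$ with $(i,j)\neq(0,0)$ thus consists of a single tile, of the kind
described above, with $c=W(i,j)$. No tile has $c=\dagger$, so $M$ does not halt.
\end{proof}

\section{A quotient with no embedding}\label{sec:parity}

We prove Theorem~\ref{thm:notvariety} by means of a parity obstruction that weak
covers cannot detect. Let $A=\{0,1,2,3\}$ and
\[
F=\Bigl\{(\chi,\varepsilon)\in\mathbb F_2^A\times\mathbb F_2^A \Bigm|
\sum_{a\in A}\varepsilon_a=\prod_{a\in A}\chi_a\Bigr\}.
\]
Two points are $R_a$-related if they have the same $\varepsilon_a$ and the same
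$\chi_b$ for all $b\neq a$. In one step we can flip any two of the bits
$\varepsilon_a$. In one step we can also flip any $\chi_a$, adjusting some
$\varepsilon_b$ if necessary. So $F$ is connected and full.

\begin{lemma}
The frame $F$ has no cover.
\end{lemma}

\begin{proof}
Under a cover, $\chi_a$ becomes a function of the $a$-th coordinate alone, and it
takes both values. The bit $\varepsilon_a$ becomes a function that does not depend
on the $a$-th coordinate. In each factor choose two elements on which $\chi_a$
differs, and sum the defining equation over the resulting $16$ points. The left
side gives $0$ and the right side gives $1$.
\end{proof}

\begin{lemma}
The frame $F$ has a weak cover.
\end{lemma}

\begin{proof}
We build $G\subseteq\N^A$ and $\gamma$ in stages, starting from one point with an
arbitrary image. At each stage take $g\in G$, $a\in A$, and $y\in F$ with
$\gamma(g)R_ay$. Add the point $g'$ obtained from $g$ by replacing its $a$-th
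coordinate with an unused number, and put $\gamma(g')=y$. Treating every such triple
eventually gives (W2). Let $D_a$ be the set of $a$-th coordinates of points of $G$,
and let $U=\prod_aD_a$.

The following properties hold at each stage.
\begin{enumerate}
\item The bit $\chi_a$ of $\gamma(g)$ depends only on $g_a$. Denote it by
$\chi_a(g_a)$.
\item The bit $\varepsilon_a$ of $\gamma(g)$ depends only on the $a$-line through $g$.
\item If every two coordinates of a tuple $u$ occur together in some point of $G$,
then $u\in G$.
\end{enumerate}
The first two are immediate by induction. For the third, if $u$ contains the new
coordinate of $g'$, then $u=g'$. If it does not, then any two of its coordinates
that occur in $g'$ occur already in $g$, and the induction hypothesis applies. All
three properties pass to the union of the stages.

Call a line \emph{occupied} if it meets $G$. By (2), an occupied line carries a bit.
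Let $S(u)$ be the set of $(\chi,\varepsilon)\in F$ such that, for every $a$, we have
$\chi_a=\chi_a(u_a)$, and $\varepsilon_a$ is the bit of the $a$-line through $u$ if that
line is occupied. For $g\in G$ this gives $S(g)=\{\gamma(g)\}$.

If three lines through $u$ are occupied, then $u\in G$ by (3). So for $u\notin G$ at
least two of the bits $\varepsilon_a$ are unconstrained. Then $S(u)$ is nonempty, and
each unconstrained bit takes both values on it. In all cases, the $R_a$-classes
met by $S(u)$ depend only on the $a$-line through $u$. This is (W1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notvariety}]
The sets $D_a$ above are countably infinite, so $\LL(U)\cong\R(\N,A)$. By
Proposition~\ref{prop:sandwich}, $\LL(F)$ is the image of a sublattice of this
lattice, under a homomorphism that preserves $H$. By
Proposition~\ref{prop:known}(2), $\LL(F)$ is subdirectly irreducible and is not in
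$\Q$. It therefore embeds into no product of members of $\Q$. By
Proposition~\ref{prop:known}(3), it lies outside the quasivariety generated by $\Q$.
\end{proof}

\section{The complexity of the equational theory}\label{sec:complexity}

We prove Theorem~\ref{thm:complexity}. It suffices to consider inequalities
$t\leq s$ between lattice terms.

\subsection*{The upper bound}
We adapt the tableau method of \cite{CM,SY}. The \emph{witness trees} of a term are
defined by induction.
\begin{itemize}
\item The witness tree of a variable $x$ is an edge labelled $x$, from the root to
a leaf marked $x$.
\item A witness tree of $t\wedge t'$ is obtained by identifying the roots of witness
trees of $t$ and of $t'$.
\item A witness tree of $t\vee t'$ is obtained from a witness tree of $t$ or of $t'$
by attaching a new root, through an edge labelled $t\vee t'$.
\end{itemize}
Fix a valuation in a relational lattice. By \eqref{eq:join}, we have $u\in t$ if and
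only if rows $u_n$ can be assigned to the nodes $n$ of some witness tree of $t$ as
follows: the root receives $u$; a leaf marked $x$ receives a row of $x$; and for each
edge $mn$, the set $\delta(u_m,u_n)$ is contained in the radius of its label.

The \emph{terminals} of a tree are its root and its marked leaves. Let $d(m,n)$ be
the disjunction of the labels on the path from $m$ to $n$, read as a Boolean
formula. An attribute $b$ gives a truth assignment, under which a term is true
exactly when $b$ belongs to its radius.

\begin{lemma}\label{lem:trees}
The inequality $t\leq s$ holds in all relational lattices if and only if it holds in
the two-element lattice and the following condition is satisfied. For each witness
tree $T$ of $t$ there are a witness tree $T'$ of $s$ and a map $\varphi$ from the
terminals of $T'$ to those of $T$, preserving the root and the marks, such that
$d(\varphi m,\varphi n)$ implies $d(m,n)$ for all terminals $m,n$ of $T'$.
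\end{lemma}

\begin{proof}
Suppose that the conditions hold. The first gives $|t|\subseteq|s|$. Let $u\in t$ be
witnessed by rows $u_n$ on $T$, and take $T'$ and $\varphi$ as stated. Given an
attribute $b$, delete from $T'$ the edges whose label is true at $b$. If two
terminals $m,n$ remain connected, then $d(\varphi m,\varphi n)$ is false at $b$, so
$u_{\varphi m}(b)=u_{\varphi n}(b)$. Give this common value at $b$ to all the nodes of
their component, and give the value $u(b)$ to components without terminals. The
resulting rows witness $u\in s$.

Conversely, suppose that $t\leq s$ is valid. It then holds in the two-element
lattice. Given $T$, take as attributes all the truth assignments $b$. Let $u_n(b)$
be the component of $n$ after deleting from $T$ the edges whose label is true at
$b$. Thus $\delta(u_m,u_n)$ is the set of assignments that satisfy $d(m,n)$.
Interpret $x$ by the least element that has radius $\{b\mid b(x)\text{ is true}\}$
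and contains $u_n$ for every leaf $n$ marked $x$.

The row at the root lies in $t$, and hence in $s$. Take a witness on a tree $T'$.
The edge at a leaf of $T'$ marked $x$ is labelled $x$, so we may assume that this
leaf receives $u_n$ for some leaf $n$ of $T$ marked $x$. This defines $\varphi$. The
required implications follow from
$\delta(u,u'')\subseteq\delta(u,u')\cup\delta(u',u'')$.
\end{proof}

Marked leaves are occurrences of variables. For terminals $m,n$, the formula
$d(m,n)$ depends only on these occurrences, and not on the witness tree that
contains them. So only polynomially many implications can arise in
Lemma~\ref{lem:trees}. An NP oracle decides all of them, as well as validity in the
two-element lattice. Given their truth values and $T$, the existence of $T'$ and
$\varphi$ is one more NP question. Failure of $t\leq s$ is therefore in
$\mathrm{NP}^{\mathrm{NP}}$, and validity is in $\Pi_2^p$.

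\subsection*{The lower bound}
Consider universal Boolean variables $p_1,\dots,p_m$ and a nonempty set $E$ of
existential ones. A \emph{clause} $c$ consists of a nonempty set $E_c\subseteq E$ and
a set $\Lambda_c$ of literals in the $p_i$. It is satisfied if exactly one variable
of $E_c$ is true, or if none is true and some literal of $\Lambda_c$ is true. We ask
whether every assignment to the $p_i$ extends to one that satisfies all of a
given list of clauses.

This problem is $\Pi_2^p$-hard. Start from $\forall\exists$-satisfiability of 3-CNF
formulas \cite{Wrathall}. Negations and disjunctions can be expressed by
exactly-one constraints with extra existential variables \cite{Schaefer}. A
universal variable $p$ is copied to an existential variable $v$ by the clauses
$(\{v,\bar v\},\emptyset)$, $(\{v\},\{\neg p\})$ and $(\{\bar v\},\{p\})$.

Let $k$ range over $E$ and the literals in the $p_i$. For each $k$ take three new
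lattice variables and put
\[
y_k=x_k\wedge(x'_k\vee x''_k),\qquad
\bar y_k=(x_k\wedge x'_k)\vee(x_k\wedge x''_k).
\]
These two terms always have the same radius, a device that goes back to
\cite{San16}. Take also a variable $a_v$ for each $v\in E$, and define
\begin{align*}
z&=\bigvee_k\bar y_k\vee\bigvee_{v\neq v'}(a_v\wedge a_{v'}), &
s_c&=z\vee\bigvee_{v\notin E_c}a_v\vee\bigvee_{k\in E_c\cup\Lambda_c}y_k,\\
t&=\bigwedge_{v}(a_v\vee y_v)\wedge\bigwedge_i(y_{p_i}\vee y_{\neg p_i}), &
s&=z\vee\bigvee_va_v\vee\bigwedge_cs_c .
\end{align*}
We show that $t\leq s$ is valid if and only if the answer to the instance is
positive.

Suppose that the answer is positive, and fix a valuation. Clearly
$|t|\subseteq|s|$. Let $u\in t$. For each $v$ there is a row $u_v$ of $a_v$ or of $y_v$
with $\delta(u,u_v)\subseteq|a_v|\cup|z|$. If $u_v\in a_v$ for some $v$, then $u\in s$.
So assume that $u_v\in y_v$ for all $v$. For each $i$ there are a literal
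$k\in\{p_i,\neg p_i\}$ and a row $u_k\in y_k$ with $\delta(u,u_k)\subseteq|z|$. Declare
these literals true, and extend to a satisfying assignment.

The sets $|a_v|\setminus|z|$ are pairwise disjoint. Let $u^*$ agree with $u_v$ on
$|a_v|\setminus|z|$ for each true $v$, and with $u$ elsewhere. Given a clause $c$, let
$k$ be the true variable of $E_c$ or, if there is none, a true literal of
$\Lambda_c$. Then
\[
\delta(u^*,u_k)\subseteq|z|\cup\bigcup_{v\notin E_c}|a_v| ,
\]
so $u^*\in s_c$. Since $\delta(u,u^*)\subseteq\bigcup_v|a_v|$, we get $u\in s$.

Suppose now that some assignment to the $p_i$ has no satisfying extension. We work
in $\R(\{0,1\},E\cup\{*\})$. Given a row $r$, let $r'$ be obtained by flipping its
coordinate $*$. The values
\[
x_k=(\emptyset,\{r\}),\qquad x'_k=(\emptyset,\{r'\}),\qquad x''_k=(\{*\},\emptyset)
\]
give $y_k=(\emptyset,\{r\})$ and $\bar y_k=\bot$. For $k=v\in E$, take for $r$ the unit
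vector at $v$. For a true literal $k$, take the zero row. For a false literal, set
all three variables to $\bot$. Put $a_v=(\{v\},\emptyset)$.

Then $z=\bot$, and the zero row lies in $t$. A row common to all the $s_c$ would
restrict to a satisfying assignment on $E$. So $s$ has no rows, and $t\not\leq s$.
This completes the proof of Theorem~\ref{thm:complexity}.

\end{document}
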